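# Optimal decoherence factor of the Lindblad propagator in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator of Lindblad's equation with linear environment operators is known for quadratic Hamiltonians, where it contains a Gaussian decoherence factor. We show that an explicit Gaussian factor can be split off exactly for an arbitrary potential. The only condition on the environment is a nondegenerate diffusion matrix, which nonzero friction guarantees. The factor depends only on the mass and the transport coefficients, and it is the best possible. It bounds the interference of any two coarse-grained position histories in trace norm, for every initial state. A second factorization bounds the density matrix pointwise. The results are applied to the inverted oscillator and the quartic double well.

## I. Introduction

The relative motion of two colliding nuclei, like the motion of a trapped particle, is coupled to many unobserved degrees of freedom. When their correlations are short-lived, the reduced density matrix obeys Lindblad's equation [1]

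$$
\frac{d\rho}{dt}=-\frac{i}{\hbar}[H,\rho]+\frac1\hbar\sum_j\Big(V_j\rho V_j^\dagger-\tfrac12\{V_j^\dagger V_j,\rho\}\Big). \tag{1}
$$

For operators $V_j$ linear in coordinate and momentum, the environment is described by a few friction and diffusion coefficients [2].

Starting from the path integral of Strunz [3], Palchikov, Adamian, Antonenko and Scheid [4] obtained the propagator of (1) for a general quadratic Hamiltonian in one coordinate. It is the product of an oscillating kernel and a Gaussian that suppresses pairs of separated trajectories. They treated the double well numerically. The quadratic problem has since been solved for any number of coordinates [5,6] and for baths with memory [7], and its decoherence times are well understood [8].

Less is known for other potentials. The decoherence of histories [9] has been estimated for nonlinear systems by approximate methods [10]. Rigorous comparisons with the classical Fokker–Planck equation [11] require bounds on derivatives of the potential. Exponential decay of coherences has been proved for lattice models [12], and the potentials that best preserve coherence have been sought numerically [13]. To our knowledge, no optimal decoherence factor valid for all potentials has been found.

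Here we derive such a factor, without a semiclassical or perturbative expansion. It is obtained by minimizing the decohering amplitude of [3,4] over all paths instead of evaluating it on a classical one. The main results are Eqs. (19), (22) and (26), and their optimality is shown in Sec. III.

The proofs adapt established tools. These are the noise representation of the influence functional and the Cameron–Martin shift [14], and the exponential weights of Gaffney, Combes–Thomas and Davies [15], used for Lindblad light cones in [16]. Transformations between oscillator master equations, related to our Eq. (24), were studied in [17].

## II. Propagator and decoherence in an arbitrary potential

We take

$$
H=\frac{p^2}{2m}+\frac\mu2(pq+qp)+U(q,t),\qquad V_j=A_jp+B_jq, \tag{2}
$$

with the usual coefficients

$$
D_{qq}=\frac\hbar2\sum_j|A_j|^2,\quad D_{pp}=\frac\hbar2\sum_j|B_j|^2,\quad D_{pq}=-\frac\hbar2\,{\rm Re}\sum_jA_j^*B_j,\quad \lambda=-{\rm Im}\sum_jA_j^*B_j, \tag{3}
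$$

and $\lambda_{p}=\lambda+\mu$, $\lambda_q=\lambda-\mu$. They satisfy

$$
\Delta\equiv D_{pp}D_{qq}-D_{pq}^2\ge\hbar^2\lambda^2/4. \tag{4}
$$

We assume $\Delta>0$, which is automatic if $\lambda\ne0$. Absorbing potentials, ${\rm Im}\,U\le0$, are allowed. With $x=(q+q')/2$ and $y=q-q'$, the kernel $\rho(q,q')$ obeys

$$
\partial_t\rho=\Big[\frac{i\hbar}{m}\partial_x\partial_y-\lambda_py\partial_y+\lambda_q\partial_x\,x+D_{qq}\partial_x^2-\frac{2i}{\hbar}D_{pq}y\partial_x-\frac{D_{pp}}{\hbar^2}y^2-\frac i\hbar\big(U(q,t)-U^*(q',t)\big)\Big]\rho. \tag{5}
$$

**The quadratic case.** For an operator $X$ and $\eta=(y,k)$, define

$$
\chi_X(\eta)=\int dx\,e^{-ikx/\hbar}X(x+y/2,x-y/2)={\rm Tr}[W(-\eta)X],\qquad W(\eta)=e^{i(kq-yp)/\hbar}.
$$

The Hilbert–Schmidt norm of $X$ is the $L^2$ norm of $\chi_X$ with measure $dy\,dk/2\pi\hbar$. For $U=-m\omega^2(\tau)q^2/2$, with real $\omega^2$ of either sign, Eq. (5) becomes a first-order equation for $\chi$. Its characteristics are

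$$
\dot y=\lambda_py+k/m,\qquad \dot k=m\omega^2y+\lambda_qk. \tag{6}
$$

To any path $y(\tau)$ we assign the cost

$$
I[y]=\frac1{\hbar^2}\int d\tau\,\big(D_{pp}y^2-2D_{pq}yk+D_{qq}k^2\big),\qquad k=m(\dot y-\lambda_py). \tag{7}
$$

This is the quantity $D[q,q']^2/2\hbar$ of [4]. Let $T$ be the flow of (6) over a time $t$, so that $\det T=e^{2\lambda t}$, and let $y_\eta$ be the characteristic ending at $\eta$. The evolution map $\Phi$ is then [5]

$$
\chi_{\Phi X}(\eta)=e^{-I[y_\eta]}\,\chi_X(T^{-1}\eta). \tag{8}
$$

If the end values $y_0,y$ determine the characteristic $y_{\rm cl}$, Fourier inversion gives the propagator

$$
G(q,q',t;q_0,q_0',0)=\frac1{2\pi\hbar}\Big|\frac{\partial k}{\partial y_0}\Big|\,e^{i(kx-k_0x_0)/\hbar}\,e^{-I[y_{\rm cl}]}, \tag{9}
$$

where $k_0,k$ are linear in $y_0,y$. For constant $\omega$ this is the propagator of [4].

**The minimal cost.** The potential enters only the second equation in (6). We drop that equation and minimize $I$ over all paths. The integrand of (7) is

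$$
L=\frac{m^2D_{qq}(\dot y^2+\nu^2y^2)-2mc\,y\dot y}{\hbar^2},\qquad c=D_{pq}+m\lambda_pD_{qq},\quad b=\sqrt{c^2+\Delta},\quad \nu=\frac b{mD_{qq}}. \tag{10}
$$

Its extremals $e(\tau)$ solve $\ddot e=\nu^2e$. The minimum for given end values is

$$
I_t(y_0,y)=\frac m{\hbar^2}\left[b\,\frac{(y^2+y_0^2)\cosh\nu t-2yy_0}{\sinh\nu t}-c\,(y^2-y_0^2)\right]. \tag{11}
$$

This form is positive definite, and

$$
\min_{y_0}I_t(y_0,y)=\frac{s(t)y^2}{2\hbar^2},\qquad s(t)=\frac{2m\Delta}{c+b\coth\nu t}. \tag{12}
$$

Let $(\cdot,\cdot)$ be the scalar product with $(y,y)=I[y]$. For paths with jumps, the integral is taken piece by piece. For an extremal $e$, put $\theta_e=\partial L/\partial\dot y$ evaluated along $e$. The Euler–Lagrange equation gives, for every smooth path $y$ on an interval $[\tau',\tau'']$,

$$
2(e,y)_{[\tau',\tau'']}=\theta_e(\tau'')y(\tau'')-\theta_e(\tau')y(\tau'). \tag{13}
$$

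**Evolutions considered.** Choose times $0=\tau_0<\dots<\tau_n=t$. Let $\Phi_l^0$ be the completely positive, trace-preserving evolution with $U=0$ over the $l$-th slice. A *sliced evolution* is

$$
\Phi=\mathcal M_n\Phi_n^0\cdots\mathcal M_1\Phi_1^0\mathcal M_0,\qquad \mathcal M_lX=f_l(q)Xf_l(q)^\dagger, \tag{14}
$$

with arbitrary measurable functions $|f_l|\le1$. An *admissible evolution* is a limit of such maps, in the sense that all matrix elements $\langle u|\Phi X|v\rangle$ converge for every trace-class $X$. These maps are contractions in the trace norm $\|\cdot\|_1$. Hence every sequence of them has a convergent subsequence, and the limit is admissible.

This class contains the solutions of (5), as follows.

*Bounded $U$.* Take $f_l=\exp(-\frac i\hbar\int_{\tau_{l-1}}^{\tau_l}U\,d\tau)$. Expanding (14) in powers of $U$ gives the Dyson series, with each interaction moved to the end of its slice. The free evolution is strongly continuous, and the series is dominated by $\exp(2t\sup|U|/\hbar)$. So (14) converges to the solution of (5) as the slices shrink.

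*Real quadratic $U$.* The same slicing converges to (8), by the product formula for the linear system (6).

*Locally bounded $U$.* Let $\rho_\tau\ge0$, with ${\rm Tr}\rho_\tau\le1$, be a weakly continuous distributional solution with bounded ${\rm Tr}(p^2\rho_\tau)$. Let $\phi$ be a smooth cutoff, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$, and put $\phi_R=\phi(q/R)$. Then $\phi_R\rho_\tau\phi_R$ solves (5) with the bounded potential $U1_{|q|\le2R}$ and a source in which derivatives fall on the cutoffs.

The second-order terms of (5) contribute $O(1/R)$ to the trace norm of this source, because $\|p\rho\|_1^2\le{\rm Tr}(p^2\rho)$. The first-order terms contribute at most a constant times $[{\rm Tr}(1_{|q|\ge R}\,\rho_\tau)]^{1/2}$. Duhamel's formula and dominated convergence show that $\rho_t$ is the limit of the truncated evolutions of $\rho_0$. The solution is therefore unique and is produced by an admissible evolution.

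For singular potentials, the results apply to every limit of truncated or sliced evolutions.

**Factorization of the propagator.** Consider first a sliced evolution. Let $T_l$ be the free flow over slice $l$, and let $Y_l(\eta)$ be the cost of the free characteristic in that slice ending at $\eta$. For an extremal $e$, Eq. (13) gives a linear form

$$
h_l^e(\eta)\equiv\theta_e(\tau_l)\,y-\theta_e(\tau_{l-1})\,(T_l^{-1}\eta)_y=2(e,y_\eta)_{[\tau_{l-1},\tau_l]}. \tag{15}
$$

The map $(\mathcal U_l\chi)(\eta)=e^{-\lambda(\tau_l-\tau_{l-1})}\chi(T_l^{-1}\eta)$ is unitary on $L^2$. Let $Z_1,\dots,Z_n$ be independent centered Gaussian random linear forms with $\langle e^{iZ_l(\eta)}\rangle=e^{-Y_l(\eta)}$. By (8),

$$
\Phi=e^{\lambda t}\langle\Phi(Z)\rangle,\qquad \Phi(Z)=\mathcal M_ne^{iZ_n}\mathcal U_n\cdots\mathcal M_1e^{iZ_1}\mathcal U_1\mathcal M_0. \tag{16}
$$

Each $\Phi(Z)$ is a Hilbert–Schmidt contraction.

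Replacing $Z_l$ by $Z_l+h_l^e$ multiplies $e^{iZ_l}\mathcal U_l$ by $e^{i\theta_e(\tau_l)y}$ on the left and by $e^{-i\theta_e(\tau_{l-1})y}$ on the right. Functions of $y$ commute with every $\mathcal M_l$, since both multiply the kernel. The inner factors therefore cancel, whatever the potential:

$$
\Phi(Z+h^e)=e^{i\theta_e(t)y}\,\Phi(Z)\,e^{-i\theta_e(0)y}. \tag{17}
$$

Let $e_1,e_2$ be an orthonormal basis of the extremals on $[0,t]$. Any points $\eta_1,\dots,\eta_n$ define a piecewise free path, possibly with jumps. Bessel's inequality for this path, together with (15), says that

$$
R(\eta_1,\dots,\eta_n)=\sum_lY_l(\eta_l)-\frac14\sum_{a=1,2}\Big(\sum_lh_l^{e_a}(\eta_l)\Big)^2\ge0 .
$$

Hence $Z$ has the same distribution as $Z^\perp+g_1h^{e_1}+g_2h^{e_2}$. Here $Z^\perp$ is Gaussian with characteristic function $e^{-R}$, and $g_1,g_2$ are independent centered Gaussians of variance $1/2$, also independent of $Z^\perp$.

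Put $K=\langle\Phi(Z^\perp)\rangle$, which is again a contraction. By (16) and (17), the kernel of $\Phi$ is $e^{\lambda t}$ times the kernel of $K$ times

$$
\Big\langle\exp\Big(i\sum_ag_a[\theta_{e_a}(t)y-\theta_{e_a}(0)y_0]\Big)\Big\rangle=\exp\Big(-\sum_a(e_a,e_*)^2\Big)=e^{-I_t(y_0,y)}. \tag{18}
$$

We used (13) for the extremal $e_*$ from $y_0$ to $y$. The factor (18) does not depend on the slicing. Along a convergent sequence of sliced evolutions, the contractions $K$ have a weak limit point, which is a contraction. The identity between the kernels then passes to the limit in the sense of distributions. This proves:

> **Result 1.** The propagator of every admissible evolution is
> $$
> G(q,q',t;q_0,q_0',0)=e^{\lambda t}\,e^{-I_t(q_0-q_0',\,q-q')}\,K(q,q';q_0,q_0'), \tag{19}
> $$
> where $I_t$ is given by (11) and $K$ is the kernel of an operator of norm at most 1 on $L^2(dq\,dq')$.

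All dependence on the potential is in $K$. For $\lambda=0$, the maps $e^{iZ_l}$ and $\mathcal U_l$ are unitary conjugations, so $K$ is also completely positive.

**Decoherence of histories.** For real $\theta$, let $X^\theta$ be the operator with kernel $e^{\theta y}X(q,q')$. We set $\|X^\theta\|_1=\infty$ if it is not of trace class. The map $\mathcal S_aX=W(a/2)XW(a/2)$ preserves the trace norm and shifts $\chi_X(\eta)$ to $\chi_X(\eta-a)$.

Fix an extremal $e$ and a slice $l$, and complete the square:

$$
h_l^e(\eta)-Y_l(\eta)=E_l-Y_l(\eta-\eta^*).
$$

By (15) and $2(e,y)\le I[e]+I[y]$, the maximum $E_l$ is at most the cost of $e$ on that slice. Comparing the functions $\chi$ on both sides with the help of (8), we find

$$
(\Phi_l^0X)^{\theta_e(\tau_l)}=e^{E_l}\,\mathcal S_{\eta^*}\,\Phi_l^0\,\mathcal S_{-T_l^{-1}\eta^*}\,X^{\theta_e(\tau_{l-1})}. \tag{20}
$$

The three maps on the right are trace-norm contractions, and $(\mathcal M_lX)^\theta=\mathcal M_l(X^\theta)$. Applying (20) slice by slice gives

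$$
\big\|(\Phi X)^{\theta_e(t)}\big\|_1\le e^{I[e]}\,\big\|X^{\theta_e(0)}\big\|_1. \tag{21}
$$

This also holds for admissible evolutions. Indeed, a sequence bounded in trace norm has a weak limit point obeying the same bound, and testing against compactly supported functions identifies that limit with $(\Phi X)^{\theta_e(t)}$.

Now choose times $0=t_0<\dots<t_N$. Let $P_j,P_j'$ project on nonempty Borel sets of positions $\Gamma_j,\Gamma_j'$. For a density matrix $\rho_0$ and admissible evolutions $\Phi_j$ over $[t_{j-1},t_j]$, define

$$
X_0=P_0\rho_0P_0',\qquad X_j=P_j\,\Phi_j(X_{j-1})\,P_j' .
$$

Then ${\rm Tr}X_N$ is the decoherence functional of the two histories [9]. Let $\Lambda_j$ be the closed convex hull of $\{q-q':q\in\Gamma_j,\ q'\in\Gamma_j'\}$. Minimize

$$
F(y_0,\dots,y_N)=\sum_{j=1}^NI_{t_j-t_{j-1}}(y_{j-1},y_j)
$$

over $y_j\in\Lambda_j$, and call the minimum $F_*$. Join the minimizing points $y_j^*$ by extremals. Let $\theta(\tau)$ be the corresponding function $\theta_e$, set to zero before $t_0$ and after $t_N$.

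By (13), the jump of $\theta$ at $t_j$ is $\delta_j=-\partial F/\partial y_j$. Minimality and the homogeneity of $F$ give

$$
\delta_jy\le\delta_jy_j^*\quad(y\in\Lambda_j),\qquad\sum_j\delta_jy_j^*=-2F_* .
$$

The first relation implies

$$
\|(P_jXP_j')^{\theta+\delta_j}\|_1\le\|e^{\delta_jq}P_j\|\;\|X^\theta\|_1\,\|P_j'e^{-\delta_jq}\|\le e^{\delta_jy_j^*}\|X^\theta\|_1 .
$$

Thus the projections contribute a total factor $e^{-2F_*}$, while by (21) the evolutions contribute $e^{F_*}$. The weight is zero at both ends, and we obtain:

> **Result 2.** For every potential and every initial state,
> $$
> |{\rm Tr}X_N|\le\|X_N\|_1\le e^{-F_*}. \tag{22}
> $$

The exponent $F_*$ is the smallest cost (7) of any path passing through all the sets $\Lambda_j$. In particular, suppose that $\Gamma$ lies to the right of $\Gamma'$, at a distance $a$. Taking $N=1$ and $P_0=P_0'=1$, we get from (12)

$$
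\|P\rho_tP'\|_1\le\exp\big[-s(t)a^2/2\hbar^2\big]. \tag{23}
$$

**Factorization of the density matrix.** Substitute $\rho=e^{-r(t)y^2/2\hbar^2}\tilde\rho$ in (5). Then $\tilde\rho$ obeys the same equation, with the same potential and friction, but with

$$
\tilde D_{qq}=D_{qq},\qquad\tilde D_{pq}=D_{pq}+\frac r{2m},\qquad\tilde D_{pp}=D_{pp}-\lambda_pr-\frac{\dot r}2. \tag{24}
$$

We require $r(0)=0$ and equality in (4) for the new coefficients. With $\tilde\Delta=\Delta-\hbar^2\lambda^2/4$, this is the Riccati equation

$$
\tfrac12D_{qq}\dot r=\tilde\Delta-cr/m-r^2/4m^2 .
$$

Its solution is

$$
r(t)=\frac{2m\tilde\Delta}{c+\tilde b\coth(\tilde b\,t/mD_{qq})},\qquad\tilde b=\sqrt{c^2+\tilde\Delta}, \tag{25}
$$

with $r=0$ if $\tilde\Delta=0$. The coefficients (24) satisfy (4) at all times, so their free evolution is completely positive and trace preserving. The Gaussian factor commutes with each $\mathcal M_l$. Hence every sliced evolution equals this factor applied after the sliced evolution built from (24). Taking limits along a subsequence gives:

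> **Result 3.** For every admissible evolution and every initial state,
> $$
> \rho_t(q,q')=e^{-r(t)(q-q')^2/2\hbar^2}\,\tilde\rho_t(q,q'), \tag{26}
> $$
> where $\tilde\rho_t\ge0$ evolves from the same initial state with the coefficients (24). Both matrices have the same diagonal, so that almost everywhere
> $$
> |\rho_t(q,q')|\le e^{-r(t)(q-q')^2/2\hbar^2}\sqrt{\rho_t(q,q)\,\rho_t(q',q')}. \tag{27}
> $$

**Several coordinates.** Results 1 and 2 hold for $d$ coordinates with a constant positive mass matrix, any potential, and linear $V_j$ whose $2d\times2d$ diffusion matrix is positive definite. In the first equation of (6), $1/m$ is replaced by the inverse mass matrix plus an antisymmetric matrix, and this sum is invertible. So $L$ is again positive definite in $(y,\dot y)$, and its extremals form a $2d$-dimensional space. The proofs above then apply with vectors $y,\theta,\delta_j$. The factor $e^{\lambda t}$ becomes $(\det T)^{1/2}$, and $I_t$ remains the minimum of $I$ for given end values.

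## III. Results for oscillator and double-well potentials

Quadratic potentials show that the exponents above cannot be improved. By (6), a smooth path without zeros is a characteristic for the potential with

$$
\omega^2(\tau)=\lambda_p\lambda_q+\frac{\ddot y-2\lambda\dot y}{y}. \tag{28}
$$

**Optimality of Result 1.** Suppose (19) holds for all real quadratic potentials with a smooth function $\hat I(y_0,y)$ in place of $I_t$. We show that $\hat I\le I_t$.

By (8), $K$ is then a unitary map followed by multiplication by $\exp\{\hat I(y(0),y(t))-I[y]\}$, where $y$ runs over the characteristics. Since $\|K\|\le1$, we have $\hat I\le I[y]$ on every characteristic of every such potential. If the extremal $e_*$ from $y_0$ to $y$ has no zero, Eq. (28) makes it a characteristic, and the claim follows. The case $e_*=0$ is trivial.

Otherwise $e_*$ has a single simple zero $\tau_*$. Let $e_0$ be the free characteristic with the same value and slope at $\tau_*$, and put

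$$
y_\varepsilon=e_*+\phi\big((\tau-\tau_*)/\varepsilon\big)(e_0-e_*).
$$

For small $\varepsilon$, this path has the same end values and no other zero. The curvature (28) is continuous for it, because it vanishes near $\tau_*$. Moreover $y_\varepsilon\to e_*$ in $C^1$, so $I[y_\varepsilon]\to I_t(y_0,y)$, which proves the claim.

The same conclusion holds for $d\ge2$. For nonzero end values the extremal is a limit of paths without zeros. Along such a path, a symmetric curvature matrix can produce any required $\dot k$. Zero end values follow by continuity.

**Optimality of Result 2.** Fix the times and arbitrary positive numbers $y_0,\dots,y_N$. The extremals joining them are positive, so (28) makes them characteristics. By Sturm's separation theorem, no nonzero characteristic then vanishes at both ends of an interval $[t_{j-1},t_j]$. Formula (9) therefore applies on each interval.

For large $R$, take $\Gamma_j=[Ry_j,Ry_j+R^{-2}]$ and $\Gamma_j'=[0,R^{-2}]$, with normalized indicator functions $u_j,u_j'$. Start from the pure state $(u_0+u_0')/\sqrt2$. The phases and exponents in (9) are fixed quadratic forms, so they vary by $O(1/R)$ over these sets. Also $F_*=R^2F(y_0,\dots,y_N)+O(1/R)$. It follows that

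$$
\|X_N\|_1\ge|\langle u_N|X_N|u_N'\rangle|\ge{\rm const}\cdot R^{-4N}e^{-F_*}.
$$

Thus the trace-norm bound (22) is attained up to a power of $R$, while $F_*$ grows as $R^2$.

**Optimality of Result 3.** Take $U=-\frac12(m\omega^2+i\hbar\gamma)q^2$ and

$$
\rho\propto\exp\Big[-\frac w2x^2+\frac i\hbar\beta xy-\Big(\frac\sigma{2\hbar^2}+\frac w8\Big)y^2\Big].
$$

For this state, (27) is an equality with $\sigma$ in place of $r$. Comparing coefficients in (5) gives

$$
\begin{aligned}
\dot w/2&=\gamma-w\,(\beta/m-\lambda_q+D_{qq}w),\\
\dot\sigma/2&=D_{pp}-\lambda_p\sigma-2\beta\,(D_{pq}+\sigma/2m)+D_{qq}\beta^2+\tfrac14\hbar^2w\,(D_{qq}w-2\lambda).
\end{aligned} \tag{29}
$$

The remaining equation has the form $\dot\beta=m\omega^2+\dots$, so $\beta(\tau)$ can be prescribed by choosing $\omega^2(\tau)$. We choose $\beta=(D_{pq}+r/2m)/D_{qq}$ and $\sigma(0)=0$.

For $\lambda=0$, take $\gamma=0$ and let $w(0)\to0$. Then $\sigma\to r$, so $r(t)$ is optimal among real potentials.

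For $\lambda>0$, take $w=\lambda/D_{qq}$ and $\gamma=w(\beta/m+\mu)$. Then $\sigma=r$ exactly. If $D_{pq}+m\mu D_{qq}\ge0$, this potential is absorbing, and (27) is an equality at all times.

**The least decohering barrier.** One static potential is singled out, namely

$$
\omega^2=\omega_*^2=(\nu-\lambda_p)(\nu-\lambda_q). \tag{30}
$$

It is an inverted oscillator whenever $D_{pq}=0$ and $\lambda_q\le\lambda_p$. For this potential the extremal $e^{\nu\tau}$ is a characteristic. The exponent in (9) therefore equals $I_t$ on the line $y=e^{\nu t}y_0$, where

$$
I_t=\frac{m(b-c)}{\hbar^2}\,(1-e^{-2\nu t})\,y^2 .
$$

As $t\to\infty$, this approaches the smallest possible value $s(\infty)y^2/2\hbar^2$. For $\lambda=0$, every extremal is a characteristic. In that case (19) coincides with the propagator of [4] at the frequency $\omega_*$, and $K$ is unitary.

**Role of the position diffusion.** The coefficients studied in [4] are $D_{pq}=0$ and

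$$
D_{pp}=\tfrac12(1+\kappa)\lambda m\hbar\omega_{\rm eff}\Theta,\qquad D_{qq}=\frac{(1-\kappa)\hbar\lambda\Theta}{2m\omega_{\rm eff}},\qquad\Theta=\coth\frac{\hbar\omega_{\rm eff}}{2k_BT}. \tag{31}
$$

They satisfy (4) when $(1-\kappa^2)\Theta^2\ge1$. In that range,

$$
s(\infty)=m\hbar\lambda\Theta\sqrt{1-\kappa^2}\,\big(\sqrt{1+\epsilon^2}-\epsilon\big),\qquad\epsilon=\frac{\lambda_p}{\omega_{\rm eff}}\sqrt{\frac{1-\kappa}{1+\kappa}}. \tag{32}
$$

For the classical choice $\kappa=1$, no potential-independent factor exists. Equations (8) and (9) remain valid there, with $I=D_{pp}\hbar^{-2}\int y^2d\tau$. For an inverted oscillator with large $\omega$, the characteristic joining $y_0$ to $y$ is concentrated within a time $1/\omega$ of the two ends. Hence

$$
I[y_{\rm cl}]\simeq\frac{D_{pp}(y_0^2+y^2)}{2\hbar^2\omega}\to0 .
$$

For the barrier considered in [4], decoherence was found to be slower with $D_{qq}\ne0$. For a sufficiently steep barrier the order is reversed, since $I[y_{\rm cl}]\ge I_t$ whenever $\Delta>0$.

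Result 3 also bears on barrier penetration. For $\tilde\Delta>0$, the original coefficients and those in (24) give different coherences but identical position distributions, in every potential. A difference in coherence therefore does not by itself imply a difference in penetrability.

**The double well.** Let $U$ be a nonconstant real polynomial bounded below, shifted so that $U\ge0$. Then $|U''|+|qU'|\le C(1+U)$. The bounded potentials $U_M=U/(1+U/M)$ satisfy $U_M''\le C(1+U_M)$ and $|qU_M'|\le C(1+U_M)$, with the same $C$. For their evolutions,

$$
\frac d{dt}\Big\langle\frac{p^2}{2m}+U_M\Big\rangle=\frac{D_{pp}-\lambda_p\langle p^2\rangle}m+D_{qq}\langle U_M''\rangle-\lambda_q\langle qU_M'\rangle. \tag{33}
$$

Gronwall's inequality bounds the energy on finite time intervals, uniformly in $M$. This holds first for Schwartz kernels, and by approximation for all states of finite energy. A weak limit as $M\to\infty$ solves (5), has bounded kinetic energy, and has unit trace because the potential confines. By Sec. II it is the unique such solution. By density, the evolution extends to all initial states and is admissible. Results 1–3 thus apply to the exact quartic dynamics.

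For example, the double well of [4] has minima at $\pm1.5$ fm, and $m$ is 53 nucleon masses. Their parameters $\hbar\lambda=\hbar\omega_{\rm eff}=2$ MeV, $\lambda_p=2\lambda$, $\kappa=0$ and zero temperature give

$$
\nu=\sqrt5\,\lambda,\qquad\frac{s(\infty)}{2\hbar^2}=(\sqrt5-2)\frac{m\lambda}{2\hbar}\approx0.30\ {\rm fm}^{-2}.
$$

For $t\ge5\times10^{-22}$ s we have $s(t)>0.99\,s(\infty)$. By (23), the block of $\rho_t$ connecting $q\ge1.5$ fm with $q'\le-1.5$ fm then has trace norm below $0.07$. This holds for every initial state and every barrier height.

## IV. Summary

We have extended the separation of the Lindblad propagator into a decoherence factor and a remaining kernel from quadratic Hamiltonians to arbitrary potentials, in any number of coordinates. The factor is the exponential of minus the smallest cost of a path joining the initial and final separations, and no stronger factor holds for all potentials. The same minimum principle bounds the interference of position histories. In one coordinate we also found an exact Gaussian factor of the density matrix itself. Without position diffusion there is no potential-independent decoherence factor.

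The results have three limits. The kernel $K$ is controlled in norm but not computed. The bound (22) is absolute rather than relative to the probabilities of the histories, and it gives no suppression for adjacent cells. With friction, we proved optimality of the pointwise bound (27) only when absorbing potentials are allowed, $\lambda>0$ and $D_{pq}+m\mu D_{qq}\ge0$.
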